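\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\inn}{Inn}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\oo}{O}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\psl}{PSL}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\ff}{\mathfrak F}
\newcommand{\xx}{\mathfrak X}
\newcommand{\yy}{\mathfrak Y}
\newcommand{\iso}{\mathcal I_\ff}
\newcommand{\frf}{\phi_\ff}
\newcommand{\gf}{\Gamma_\ff}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\newtheorem{stepp}{Step}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Regular saturated formations of arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lucchini and Nemmi characterized the hereditary saturated formations $\ff$ of soluble groups for which the isolated vertices of the non-$\ff$ graph always form the intersection of the maximal $\ff$-subgroups. We remove the solubility assumption, list all the formations with this property, and prove that their graphs are connected. The main step is a generation theorem for monolithic groups. For finitely many simple groups, one of its ingredients is an announced result of Burness, Guralnick and Harper.
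\end{abstract}
\maketitle

\section{Introduction}

All groups are finite and all formations are non-empty. Given a formation $\ff$ and a group $G$, join $g,h\in G$ by an edge when $\gen{g,h}\notin\ff$. Following Lucchini and Nemmi \cite{ln}, we write $\iso(G)$ for the set of isolated vertices, $\gf(G)$ for the graph that remains when they are removed, and $\frf(G)$ for the intersection of the maximal $\ff$-subgroups of $G$. A hereditary (that is, subgroup-closed) formation is \emph{regular} if $\iso(G)=\frf(G)$ for every $G$. The formations $\mathfrak A$, $\mathfrak N$ and $\mathfrak S$ of abelian, nilpotent and soluble groups are regular, the common value being the centre, the hypercentre \cite{az} and the soluble radical \cite{gkps}. Since the identity has to be isolated, a regular formation contains all cyclic groups, and hence contains $\mathfrak A$.

A group outside $\ff$ is \emph{strongly critical} for $\ff$ if all its proper subgroups and proper quotients belong to $\ff$. By \cite[Theorem 1]{ln}, a hereditary saturated formation with $\mathfrak A\subseteq\ff\subseteq\mathfrak S$ is regular exactly when its soluble strongly critical groups are cyclic modulo the socle. Murashka \cite{mu} turned this criterion into an explicit list, described by conditions on exponents. Beyond the soluble case we know only of results on particular formations, such as that of the $\sigma$-nilpotent groups \cite{mv}.

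Our main result covers all hereditary saturated formations. It involves two families of classes.
\begin{itemize}
\item If $p$ is a prime and $n>1$ is a prime power coprime to $p$, then $\xx(p,n)$ consists of the groups $G$ such that $G/\oo_{p',p}(G)$ has no element of order $n$.
\item If $L$ is a monolithic group with non-abelian socle, then $\yy(L)$ consists of the groups with no section isomorphic to $L$.
\end{itemize}
All of these are hereditary saturated formations containing $\mathfrak A$ (Lemma \ref{basic}).

\begin{thm}\label{main}
For a hereditary saturated formation $\ff\supseteq\mathfrak A$, the following are equivalent.
\begin{enumerate}
\item $\ff$ is regular.
\item $G/\soc(G)$ is cyclic whenever $G$ is strongly critical for $\ff$.
\item $\ff$ is an intersection of formations of the form $\xx(p,n)$ or $\yy(L)$, with $L/\soc(L)$ cyclic.
\end{enumerate}
\end{thm}

If $\ff\subseteq\mathfrak S$, the insoluble strongly critical groups are simple, so we recover the criterion of \cite{ln} and the list of \cite{mu}. In general these groups cannot be ignored: $\yy(\aut(A_6))$ has no soluble strongly critical group, and it is not regular. On the other hand, the theorem shows that the formations of all $p$-nilpotent groups, of all $\pi$-separable groups and of all groups not involving $S_5$ are regular.

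Solubility can also be removed from \cite[Theorem 4]{ln}.

\begin{thm}\label{conn}
If $\ff$ is a regular saturated formation, then $\gf(G)$ is connected for every group $G$.
\end{thm}

In the soluble case, generating pairs are lifted through an abelian socle while one generator is kept fixed \cite[Proposition 8]{ln}. Most of our work goes into the following substitute for a non-abelian socle. The quotient $G/N$ is not assumed to be cyclic, or even soluble.

\begin{thm}\label{gener}
Let $G$ be a monolithic group with non-abelian socle $N$, and suppose that $G=N\gen{x,y}$, where $x$ has prime order. Let $M\leq N$ be a minimal normal subgroup of $N\gen y$. Then there is $g\in Ny$ such that $\gen{x,g}\cap N$ projects onto the direct factor $M$ of $N$. In particular, $N\gen y/C_{N\gen y}(M)$ is a section of $\gen{x,g}$.
\end{thm}

When $G/N$ is cyclic, this follows from the theorem of Burness, Guralnick and Harper \cite{bgh} on the spread. Our proof borrows the comparison of $p$-parts of orders from Lucchini and Menegazzo \cite{lm}, and a first moment estimate from Fulman, Garzoni and Guralnick \cite[Section 3]{fgg}. It also uses the almost simple case, which we quote.

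\begin{thm}[Burness, Guralnick and Harper; see {\cite[Section 1]{fgg}}]\label{coset}
If $S$ is a non-abelian simple group, $\xi,\alpha\in\aut(S)$ and $\xi\neq1$, then $\gen{\xi,a}\geq S$ for some $a\in S\alpha$.
\end{thm}

Theorem \ref{coset} follows from \cite{bgh} when $\gen{S,\xi,\alpha}/S$ is cyclic, and from \cite[Theorem 1.1]{fgg} when $S$ is of Lie type and sufficiently large. This leaves a finite set $\mathcal E$ of simple groups. For these, \cite{fgg} states the result and refers for the proof to a further paper of Burness, Guralnick and Harper, which we have not seen. Remark \ref{status} records what holds without this last case.

Saturation cannot be dropped from Theorem \ref{main}: $\mathfrak A$ is regular, but the dihedral group of order $8$ is strongly critical for it. We do not know whether saturation is needed for the implication (2)$\Rightarrow$(1).

\section{Some preliminary results}

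Throughout, $\ff$ is a hereditary saturated formation containing $\mathfrak A$. An element $x$ lies in the normal subgroup $\frf(G)$ if and only if $\gen{x,H}\in\ff$ for every $\ff$-subgroup $H$ of $G$. Hence, for such $H$ and for any $K\leq G$,
\[
H\frf(G)\in\ff,\qquad \frf(G)\subseteq\iso(G),\qquad \frf(G)\cap K\leq\frf(K).
\]
If $G\notin\ff$ and all proper quotients of $G$ lie in $\ff$, then $G$ is monolithic and $\Phi(G)=1$, so $C_G(\soc(G))\leq\soc(G)$.

We write $f$ for the canonical local definition of $\ff$. Each $f(p)$ is a hereditary formation, and $G\in\ff$ if and only if $G/\oo_{p',p}(G)\in f(p)$ for all primes $p$ dividing $|G|$ (see \cite[IV, 3.2, 3.16 and 4.6]{dh}).

\begin{lemma}\label{cyc}
Assume condition (2) of Theorem \ref{main}, and let $N\unlhd G$. If $G/N\in\ff$ and $N\gen g\in\ff$ for all $g\in G$, then $G\in\ff$. In particular, $G\in\ff$ if $G/N\in\ff$ and $N\leq\frf(G)$.
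\end{lemma}
\begin{proof}
The hypotheses pass to $(K,K\cap N)$ for $K\leq G$, and to $(G/R,NR/R)$ for $R\unlhd G$. So a minimal counterexample $G$ is strongly critical. As $N\neq1$, we have $\soc(G)\leq N$. Then $G=N\gen g$ for some $g$, and $G\in\ff$.
\end{proof}

\begin{lemma}\label{basic}
The classes $\xx(p,n)$ and $\yy(L)$ are hereditary saturated formations containing $\mathfrak A$. Every strongly critical group for $\xx(p,n)$ is cyclic modulo its socle, and the only strongly critical group for $\yy(L)$ is $L$.
\end{lemma}
\begin{proof}
The class $\xx(p,n)$ is locally defined by hereditary formations, so it is hereditary and saturated. Let $G$ be strongly critical for it, and put $N=\soc(G)$. Then $p$ divides $|N|$, so $\oo_{p',p}(G)$ is $N$ if $N$ is abelian and is trivial otherwise. Choose $g$ of order $n$ modulo $\oo_{p',p}(G)$. Since $C_G(N)\leq N$, we have $\oo_{p',p}(N\gen g)=\oo_{p',p}(G)$. Thus $N\gen g\notin\xx(p,n)$, and $G=N\gen g$.

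The class $\yy(L)$ is closed under sections. If two normal subgroups of $L$ commute, one of them is trivial. So if $L$ is a section of $G_1\times G_2$, it is a section of $G_1$ or of $G_2$. Since $L$ has no non-trivial nilpotent normal subgroup, if it is a section of $G$ then it is a section of $G/\Phi(G)$. The remaining assertions are clear.
\end{proof}

The next proposition collects three known consequences of the classification of the finite simple groups. We write $|a|_p$ for the $p$-part of the order of $a$.

\begin{prop}\label{known}
Let $S$ be a non-abelian simple group.
\begin{enumerate}
\item[(a)] For all $\alpha,\beta\in\aut(S)$, at least $53/90$ of the pairs in $S\alpha\times S\beta$ generate $\gen{S,\alpha,\beta}$.
\item[(b)] There is a prime $p$ such that every coset of $S$ in $\aut(S)$ contains elements $a,a'$ with $|a|_p\neq|a'|_p$.
\item[(c)] If a primitive permutation group with socle $S$ has an abelian regular subgroup, then its point stabilizers have trivial centre.
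\end{enumerate}
\end{prop}
\begin{proof}
Part (a) is the main theorem of \cite{mqr}, together with Gasch\"utz's observation \cite{ga} that the number of generating lifts does not depend on the generating pair of the quotient. Part (b) is proved in \cite{lm}; see also \cite[Lemma 6]{lnn}. In (c), by \cite[Theorem 1.1]{li}, $S$ acts as $A_n$ on $n$ points, as $\psl_d(q)$ on points or hyperplanes, or as $\psl_2(11)$, $M_{11}$, $M_{12}$ or $M_{23}$ on $11$, $11$, $12$ or $23$ points respectively. In each case the claim holds.
\end{proof}

\begin{lemma}\label{num}
Let $S$ be a non-abelian simple group.
\begin{enumerate}
\item[(a)] $|S:C_S(a)|\geq\max\{10,\,3|\out(S)|\}$ whenever $1\neq a\in\aut(S)$.
\item[(b)] $|\out(S)|\leq|S|/30$.
\item[(c)] The equation $\gamma^2=1$ has at most $|S|/2$ solutions in $\aut(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The index in (a) is at least the minimal degree of $S$. By \cite[Table 4]{gmps} and \cite{atlas}, this degree satisfies the stated bound unless $S$ is one of
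\[
A_5,\ A_6,\ A_7,\ A_8,\ A_9,\ \psl_2(7),\ \psl_2(8),\ \psl_3(4).
\]
For these groups the least value of $|S:C_S(a)|$ is $10$, $15$, $21$, $28$, $36$, $21$, $56$, $120$ respectively, and (a) holds again.

The order formulae \cite{atlas} give $|\out(S)|\leq\log_2|S|$. They also give $|\out(S)|\leq4$ if $|S|<5616$, and $|\out(S)|=2$ if $|S|<360$. These bounds imply (b), and also $|\aut(S)|^{0.705}\leq|S|/2$. The group $A=\aut(S)$ has at most $|A|^{0.41}$ conjugacy classes \cite[Theorem 9.1]{fg}. By the Frobenius--Schur formula and the Cauchy--Schwarz inequality, the number of solutions in (c) is at most $\sum_{\chi\in\mathrm{Irr}(A)}\chi(1)\leq|A|^{0.705}$.
\end{proof}

\section{Proof of Theorem \ref{gener}}

Write $N=\prod_{i\in\Omega}S_i$, with $S_i\cong S$ simple, and let $k=|\Omega|$ and $r=|x|$. Then $M=\prod_{i\in O}S_i$ for an orbit $O$ of $y$ on $\Omega$, of length $m$ say. Fix $o\in O$ and, for each prime $\ell$ dividing $m$, put $o_\ell=o^{y^{m/\ell}}$. Recall that $C_G(N)=1$ and that $\out(S)$ is soluble.

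For $g\in Ny$ we always write $H=\gen{x,g}$. Since $G=HN$, the group $H$ is transitive on $\Omega$. Call $g$ \emph{full} if the stabilizer of $i$ in $H$ induces on $S_i$ a group containing $\inn(S_i)$. This does not depend on $i$.

Suppose that $g$ is full and $H\cap N\neq1$. Then $H\cap N$ projects onto every $S_i$. By Scott's lemma \cite[p.~328]{sc}, it is a direct product of full diagonal subgroups of the groups $\prod_{i\in B}S_i$, where $B$ runs over a $G$-invariant partition of $\Omega$. Call two points \emph{linked} if they lie in the same part. If no two points of $O$ are linked, then $H\cap N$ projects onto $M$, and $(H\cap N)\gen g$ induces on $M$ the same group as $N\gen y$ does. If two points of $O$ are linked, then $o$ is linked to some $o_\ell$, because $y$ permutes $O$ cyclically. So it is enough to find $g\in Ny$ such that
\begin{equation}\label{goal}
g\text{ is full},\quad H\cap N\neq1,\quad\text{and $o$ is linked to no }o_\ell.
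\end{equation}

\begin{lemma}\label{base}
Theorem \ref{gener} holds if $x$ fixes every point of $\Omega$.
\end{lemma}
\begin{proof}
Here $y$ is transitive, so we may take $\Omega=O=\mathbb Z/k\mathbb Z$, with $i^y=i+1$ and $o=0$. We may assume that $x$ induces a non-trivial automorphism $x_0$ on $S_0=S$. As $g$ runs over $Ny$, the automorphism $a$ of $S_0$ induced by $g^k$ runs over a coset of $S$. By Theorem \ref{coset} we can fix $g$ so that $\gen{x_0,a}\geq S$.

Identify $S_i$ with $S$ by means of $g^i$, for $0\leq i<k$, and let $x_i$ be the automorphism induced by $x$ on $S_i$. Conjugating $x$ by $n\in N$ amounts to conjugating $g$ by $n^{-1}$. So we are free to replace the $x_i$ with $i\neq0$ by arbitrary $S$-conjugates. Whatever the choice, $g$ is full. Moreover $H\cap N\neq1$, since $H$ is insoluble and $G/N$ is soluble.

Suppose that $0$ is linked to $\tau=k/\ell$. Then there is $\beta\in\aut(S)$ with $d_\tau=d_0^\beta$ for all $d=(d_i)\in H\cap N$. Invariance under $g$ gives $d_{i+\tau}=d_i^\beta$ for $0\leq i<k-\tau$, and $d_0=d_{k-\tau}^{a\beta}$. Using also invariance under $x$, we obtain
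\begin{equation}\label{root}
\beta^\ell=a^{-1},\qquad x_{j\tau}=x_0^{\beta^j}\quad(0<j<\ell).
\end{equation}
The positions $j\tau$ in \eqref{root} have order $\ell$ in $\mathbb Z/k\mathbb Z$, so different primes involve different positions. It therefore suffices to make \eqref{root} unsolvable for each $\ell$ separately. Since $\gen{x_0,a}$ has trivial centralizer in $\aut(S)$, an element $\beta$ of $C_{\aut(S)}(a)$ is determined by $x_0^\beta$.

If $\ell$ is odd and \eqref{root} has a solution, then $\beta$ is determined by $x_\tau$, and $x_{2\tau}\neq1$. Replacing $x_{2\tau}$ by a different $S$-conjugate leaves no solution.

Now let $\ell=2$ and $Y=x_\tau^S$. Suppose that every element of $Y$ has the form $x_0^\beta$ with $\beta^2=a^{-1}$. Fix one such $\beta$, put $z=x_0^\beta$, and let $C$ be the stabilizer of $Y$ in $C_{\aut(S)}(a)$. Then $C$ is transitive on $Y$. For $c\in C$ we have $x_0^{\beta c}\in Y$, so $(\beta c)^2=a^{-1}=\beta^2$ by the uniqueness just noted. Thus $\beta$ inverts every element of $C$, and $C$ is abelian.

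The almost simple group $E=\gen{S,C,z}$ acts on $Y$ by conjugation, and $S$ is transitive. So $E$ is faithful on every block system with more than one block. The transitive abelian group $C$ is then regular on each such system, which forces $E$ to be primitive on $Y$. But $z\neq1$ is central in its own stabilizer, contrary to Proposition \ref{known}(c). Hence some choice of $x_\tau$ in $Y$ makes \eqref{root} unsolvable.
\end{proof}

From now on $x$ has $c\geq1$ cycles of length $r$ on $\Omega$. Put $\rho=1+(r-1)c$. If $\rho=2$, then $x$ acts as a transposition, so $y$ or $xy$ is transitive on $\Omega$. For a transitive element the theorem asserts that $H\geq N$, and $\gen{x,g}=\gen{x,xg}$. We may therefore assume that one of the following holds:
\begin{enumerate}
\item[(A)] $y$ is transitive on $\Omega$;
\item[(B)] $y$ is intransitive on $\Omega$ and $\rho\geq3$.
\end{enumerate}

We choose $g$ at random. In case (A) it is uniformly distributed in $Ny$. Then the isomorphisms $g_i\colon S_i\to S_{i^y}$ induced by $g$ are independent, and each is uniform in a coset of the inner automorphisms.

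In case (B) we impose one condition. For an orbit $O'$ of $y$, of length $m'$, and a point $i'\in O'$, let $e'$ be the order of the image of $y^{m'}$ in $\out(S_{i'})$. The order of $yN$ is the least common multiple of the numbers $m'e'$. Take $p$ as in Proposition \ref{known}(b), and choose $O'$ so that the $p$-part of $m'e'$ is maximal. Among the automorphisms of $S_{i'}$ induced by $g^{m'}$, for $g\in Ny$, there is one, say $a$, such that $|a|_p$ exceeds the $p$-part of $e'$. We take $g$ uniformly among the elements of $Ny$ for which $g^{m'}$ induces $a$. The $g_i$ with $i\neq i'$ are still independent and uniform.

\begin{step}\label{sfull}
The element $g$ is full with probability at least $53/90$.
\end{step}
\begin{proof}
Consider the multigraph whose vertices are the orbits of $x$ on $\Omega$, with an edge from the orbit of $i$ to that of $i^y$ for each $i\in\Omega$. It is connected, with $k$ edges and $k-(r-1)c$ vertices, so a spanning tree omits $\rho$ edges. In case (B) the edge $i'$ lies on the closed trail given by $O'$, and we choose a tree that omits it. In both cases there are two omitted edges $i_1,i_2$, different from $i'$ in case (B).

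The closed walk formed by $i_j$ and the tree gives a word in $x$ and $g$ that fixes $o$. The automorphism it induces on $S_o$ is a composite in which $g_{i_j}$ occurs once, while all other factors come from $x$ or from edges of the tree. Conditionally on the $g_i$ in the tree, these two automorphisms are independent and uniform in two cosets of $S$. Now apply Proposition \ref{known}(a).
\end{proof}

\begin{step}\label{scomp}
The probability that $g$ is full and $H\cap N=1$ is at most $1/60$ in case (A), and is zero in case (B).
\end{step}
\begin{proof}
In case (B) we have $|g|_p>|yN|_p$, so $\gen g\cap N\neq1$. In case (A), suppose that $g$ is full and $H\cap N=1$. The kernel $H_0$ of the action of $H$ on $\Omega$ embeds in $\out(S)^k$, so it is soluble. On each $S_i$ it induces a soluble normal subgroup of an almost simple group. Hence $H_0=1$, and $g^k=1$. This has probability at most $1/|S|$.
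\end{proof}

Fix a prime $\ell$ dividing $m$. Let $P_\ell$ be the probability that $g$ is full, $H\cap N\neq1$, and $o$ is linked to $o_\ell$. Let $\mathcal B$ be the finest $G$-invariant partition of $\Omega$ in which $o$ and $o_\ell$ lie in the same block, and let $b\geq\ell$ be the size of its blocks. Let $\mathcal D$ be the set of all products $D=\prod_{B\in\mathcal B}D_B$, where $D_B$ is a full diagonal subgroup of $\prod_{i\in B}S_i$.

Call an $N$-orbit $\Delta\subseteq\mathcal D$ \emph{relevant} if some $D\in\Delta$ is normalized by $\gen{x,g}$ for some full $g$. A relevant orbit is $G$-invariant, and we write $\fpr(x,\Delta)$ for the proportion of its members fixed by $x$. Put $\lambda=1$ in case (A), and $\lambda=|C_S(a)|$ in case (B).

\begin{step}\label{sunion}
There are at most $|\out(S)|$ relevant orbits, and
\[
P_\ell\leq\lambda\sum_{\Delta\ \mathrm{relevant}}\fpr(x,\Delta).
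\]
\end{step}
\begin{proof}
Each $D\in\mathcal D$ defines isomorphisms $S_i\to S_j$ for $i,j$ in the same block. Its $N$-orbit is determined by these maps taken modulo inner automorphisms. The pairs $(i,j)$ on which two $G$-invariant orbits agree form a $G$-invariant equivalence relation. By the choice of $\mathcal B$, two such orbits coincide if they agree on $(o,o_\ell)$. This proves the first claim.

In the event defining $P_\ell$, the group $H$ normalizes the product of the projections of $H\cap N$ onto the groups $\prod_{i\in B}S_i$, for $B\in\mathcal B$. This product belongs to a relevant orbit and is fixed by $x$. So it suffices to show that $g$ normalizes a given member $D$ of a relevant orbit $\Delta$ with probability at most $\lambda/|\Delta|$.

For $g$ uniform in $Ny$ this probability is $1/|\Delta|$, which settles case (A). For case (B), let $B$ be the block containing $i'$, and let $m_0$ be the length of its orbit under $y$. Note that $m_0$ divides $m'$. Take $g$ uniform among the elements of $Ny$ that normalize $D$; these form a coset of $D$. The automorphism $\gamma$ induced by $g^{m_0}$ on $D_B\cong S_{i'}$ is then uniform in a coset of $S$, and $g^{m'}$ induces $\gamma^{m'/m_0}$. If the latter equals $a$, then $\gamma$ centralizes $a$, which happens with probability at most $|C_S(a)|/|S|$. For $g$ uniform in $Ny$, the probability that $g^{m'}$ induces $a$ is $1/|S|$. The bound follows from Bayes' formula.
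\end{proof}

\begin{step}\label{sfpr}
For a relevant orbit $\Delta$ we have
\begin{align}
\fpr(x,\Delta)&\leq|S|^{-(b-1)}&&\text{if $x$ moves a block of $\mathcal B$},\label{e1}\\
\fpr(x,\Delta)&\leq1/|S|&&\text{if }b\geq3,\label{e2}\\
\fpr(x,\Delta)&\leq10^{-(b-4)/2}/(2|S|)&&\text{if }b\geq4.\label{e3}
\end{align}
If $b=2$, the sum of $\fpr(x,\Delta)$ over all relevant orbits is at most $1/2$.
\end{step}
\begin{proof}
Write $\Delta=\prod_B\Delta_B$. Given $i\in B$, a member $D_B$ of $\Delta_B$ is described by isomorphisms $\theta_j\colon S_i\to S_j$, for $j\in B$, where $\theta_i=1$ and every other $\theta_j$ runs over a coset of the inner automorphisms. So $|\Delta_B|=|S|^{b-1}$.

The ratio $\fpr(x,\Delta)$ is a product of factors, one for each orbit of $x$ on $\mathcal B$. An orbit of length $r$ contributes $|S|^{-(r-1)(b-1)}$. This gives \eqref{e1} and, with Lemma \ref{num}(b), all the other claims when $x$ moves a block. Assume from now on that $x$ fixes every block.

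Suppose that $x$ has $v$ cycles of length $r$ and $u$ fixed points on $B$. If $x$ normalizes $D_B$, it induces on $D_B\cong S_i$ an automorphism $\gamma$ with $\gamma^r=1$, and
\[
\theta_{j^x}=\gamma^{-1}\theta_jx\qquad(j\in B).
\]

If $u\geq1$, choose $i$ fixed by $x$, so that $\gamma$ is the automorphism $x_i$ induced on $S_i$. There are at most $|S|$ choices for each cycle of length $r$, and at most $|C_S(x_i)|$ choices for each further fixed point. So the factor of $B$ is at most
\begin{equation}\label{f1}
|S|^{-(r-1)v}\,|S:C_S(x_i)|^{-(u-1)}.
\end{equation}

If $u=0$, then $D_B$ is determined by $\gamma$ and by one $\theta_j$ for each cycle not containing $i$. Moreover $\gamma$ lies in a coset of $S$ determined by $\Delta$. If $\iota$ is the number of solutions of $\gamma^r=1$ in this coset, the factor of $B$ is at most
\begin{equation}\label{f2}
\iota\,|S|^{-(r-1)v}.
\end{equation}

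Let $b=2$. Then $x$ interchanges the two points of some block $B$, so $\fpr(x,\Delta)\leq\iota/|S|$. The coset of $\gamma$ determines $\Delta_B$, and hence $\Delta$. So distinct orbits give distinct cosets, and Lemma \ref{num}(c) bounds the sum by $1/2$.

Let $b\geq3$. By \eqref{f1} and \eqref{f2}, any block containing a point moved by $x$ has factor at most $1/|S|$. This proves \eqref{e2}.

Finally let $b\geq4$. Choose a full $g$ and $D\in\Delta$ normalized by $H=\gen{x,g}$. If $x$ centralized $D$, then $H$ would induce a cyclic group on $D$, and $g$ would not be full. So $x$ acts non-trivially on some $D_B$. For this block there are four possibilities.
\begin{itemize}
\item $u=0$ and $r=2$. By Lemma \ref{num}(c), the factor is at most $\frac12|S|^{1-b/2}$.
\item $u=0$ and $r\geq3$. The factor is at most $|S|^{1-2b/3}\leq|S|^{-1-(b-3)/2}$.
\item $u\geq1$ and $v\geq1$. Here $x_i\neq1$ and $v\leq(b-1)/2$. By Lemma \ref{num}(a), the factor is at most $10^{-(b-v-2)}/|S|\leq10^{-(b-3)/2}/|S|$.
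\item $v=0$. Again $x_i\neq1$, so the factor is at most $10^{-(b-1)}$. Another block contains a point moved by $x$, and its factor is at most $1/|S|$.
\end{itemize}
In each case \eqref{e3} follows.
\end{proof}

\begin{step}
Some $g$ satisfies \eqref{goal}.
\end{step}
\begin{proof}
Put $\varepsilon=\lambda|\out(S)|/|S|$. By Steps \ref{sunion} and \ref{sfpr},
\[
\sum_{\ell\geq5}P_\ell\leq\frac{\varepsilon}{2}\left(10^{-1/2}+10^{-3/2}+\cdots\right)<0.18\,\varepsilon.
\]

In case (A) we have $\varepsilon\leq1/30$, $P_2\leq1/2$ and $P_3\leq\varepsilon$. By Step \ref{scomp}, the probability that $g$ is full but fails \eqref{goal} is at most
\[
\frac1{60}+\frac12+\frac{1.18}{30}<0.56.
\]

In case (B) we have $a\neq1$, so $\varepsilon\leq1/3$ by Lemma \ref{num}(a). If $b=\ell$, then the block containing $o$ lies in $O$. In that case $x$ moves a block, since otherwise $y$ would be transitive on $\mathcal B$ and $O$ would be $\Omega$. So \eqref{e1}--\eqref{e3} give $P_2\leq\varepsilon$ and $P_3\leq\varepsilon/2$. The probability that $g$ is full but fails \eqref{goal} is at most $1.68/3=0.56$.

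As $0.56<53/90$, Step \ref{sfull} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

The following proposition will also be used for Theorem \ref{conn}.

\begin{prop}\label{key}
Assume condition (2) of Theorem \ref{main}. Let $G\notin\ff$ be a group whose proper quotients lie in $\ff$, and suppose that $\iso(K)=\frf(K)$ for all $K<G$. Put $N=\soc(G)$ and $\mathcal Y=\{y\in G\mid N\gen y\notin\ff\}$. If $x\in G$ has prime order, then for some $y\in\mathcal Y$ one of the following holds:
\begin{enumerate}
\item[(a)] $K=N\gen{x,y}$ is a proper subgroup of $G$ and $x\notin\iso(K)$;
\item[(b)] $\gen{x,g}\notin\ff$ for some $g\in Ny$.
\end{enumerate}
\end{prop}
\begin{proof}
The set $\mathcal Y$ is closed under conjugation, and it is non-empty by Lemma \ref{cyc}. For $y\in\mathcal Y$, the subgroup $N_y=N\cap\frf(N\gen y)$ is proper in $N$. The intersection of the $N_y$ is normal in $G$, so
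\begin{equation}\label{inter}
\bigcap_{y\in\mathcal Y}N_y=1.
\end{equation}
Let $U=N\cap\gen{x^N}$. Since $C_G(N)\leq N$, we have $U\neq1$. Choose $y\in\mathcal Y$ with $U\not\leq N_y$, and put $K=N\gen{x,y}$. If $x$ belonged to $\frf(K)$, then $U\leq\frf(K)\cap N\leq N_y$. So (a) holds if $K<G$, and we may assume that $G=N\gen{x,y}$.

Suppose that $N$ is non-abelian. Then $N\gen y$ embeds in the direct product of the groups $N\gen y/C_{N\gen y}(M)$, where $M$ runs over its minimal normal subgroups. One of these groups is not in $\ff$, and Theorem \ref{gener} gives (b).

Suppose that $N$ is a $p$-group, and let $X$ be a complement. Then $1\neq X\in\ff$ and $\oo_p(X)=1$. If $\oo_{p'}(X)=1$, then $p$ divides $|X|$ and $\oo_{p',p}(X)=1$. This gives $G/N\cong X\in f(p)$, and so $G\in\ff$, a contradiction.

Hence $Q=\oo_{p'}(X)\neq1$. Any complement to $N$ in $G$ is the normalizer of its intersection with $NQ$, and this intersection is conjugate to $Q$ by the Schur--Zassenhaus theorem. So the complements are the $|N|$ conjugates of $X$. We finish as in \cite[Proposition 8]{ln}. If none of the subgroups $\gen{x,ny}$, for $n\in N$, were equal to $G$, they would be $|N|$ distinct complements. Then $x$ would lie in the core of $X$, which is trivial. So (b) holds.
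\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1)$\Rightarrow$(2). We argue as in \cite{ln}. If $G$ is strongly critical, then $\iso(G)=\frf(G)=\Phi(G)=1$. So a non-trivial element $n$ of $\soc(G)$ has a neighbour $g$. Then $G=\gen{n,g}$, and $G/\soc(G)$ is cyclic.

(2)$\Rightarrow$(1). Let $G$ be a group of least order with an element $z\in\iso(G)\setminus\frf(G)$. Choose a maximal $\ff$-subgroup $H$ that does not contain $z$. Then $z\notin\frf(\gen{z,H})$, so $G=\gen{z,H}\notin\ff$ by minimality. If $1\neq R\unlhd G$, then $zR\in\iso(G/R)=\frf(G/R)$ and $HR/R\in\ff$, so $G/R\in\ff$. Thus Proposition \ref{key} applies to a power $x$ of $z$ of prime order, and shows that $x$ has a neighbour. This is also a neighbour of $z$, a contradiction.

(3)$\Rightarrow$(2). A strongly critical group for an intersection of formations is strongly critical for one of them. Now apply Lemma \ref{basic}.

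(2)$\Rightarrow$(3). Let $\ff^*$ be the intersection of all the formations listed in (3) that contain $\ff$. Suppose that $G$ has least order in $\ff^*\setminus\ff$. Then $G$ is strongly critical for $\ff$, so it is cyclic modulo $N=\soc(G)$. If $N$ is non-abelian, then $\ff\subseteq\yy(G)$, and so $G\in\yy(G)$, which is absurd.

So $N=\oo_{p',p}(G)$ is a $p$-group for some $p$, and $G/N$ is a cyclic $p'$-group outside $f(p)$. Some Sylow subgroup of $G/N$, of order $n>1$ say, is not in $f(p)$. Since $f(p)$ is hereditary, none of its members has an element of order $n$. Hence $\ff\subseteq\xx(p,n)$, whereas $G\notin\xx(p,n)$. This contradicts $G\in\ff^*$.
\end{proof}

\begin{rem}\label{status}
Theorem \ref{coset} enters only through Lemma \ref{base}. In particular, it is not used for (1)$\Rightarrow$(2)$\Leftrightarrow$(3). There are two situations in which (2)$\Rightarrow$(1) needs only the cases of Theorem \ref{coset} covered by \cite{bgh} and \cite{fgg}. Let $G$ be the minimal counterexample above, with non-abelian socle $N\cong S^k$.

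The first is when $\ff$ contains no member of the finite set $\mathcal E$. Indeed, if $S\notin\ff$, then $\frf(N\gen x)$ meets $N$ trivially and so is trivial. We may then take $y=1$ in Proposition \ref{key}, and only the cyclic case of Theorem \ref{coset} occurs.

The second is when $\ff$ is semiregular in the sense of \cite{ln}, that is, $\iso(X)$ is a subgroup for every group $X$. Then $N\leq\iso(G)$, so we may choose $x\in N$, and again only the cyclic case occurs. Thus, independently of the announced result, a hereditary saturated formation containing $\mathfrak A$ is regular if and only if it is semiregular and satisfies (2).
\end{rem}

\section{Connectedness of $\gf$}

We now prove Theorem \ref{conn}; the first step follows \cite[Section 6]{ln}. Let $\ff$ be regular and saturated, so that it satisfies condition (2) of Theorem \ref{main}. Suppose that $G$ has least order among the groups for which $\gf(G)$ is disconnected. Clearly $G\notin\ff$.

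\begin{stepp}
Every proper quotient of $G$ lies in $\ff$.
\end{stepp}
\begin{proof}
Suppose that $1\neq R\unlhd G$ and $G/R\notin\ff$, and put $J/R=\frf(G/R)$. Then $G/J$ is not cyclic. Paths in $\gf(G/R)$ lift to $\gf(G)$, so $G\setminus J$ lies in one component $\Lambda$.

Let $z\in J$ be a non-isolated vertex. If it has a neighbour outside $J$, then $z\in\Lambda$. Otherwise take $u\in G\setminus J$ and put $K=J\gen u<G$. Then $z\notin\iso(K)$, so $\iso(K)$ and $J$ are proper subgroups of $K$, and some element of $K$ lies in neither. Since $\gf(K)$ is connected, $z\in\Lambda$ again. So $\gf(G)$ is connected, a contradiction.
\end{proof}

Let $N$, $\mathcal Y$ and $N_y$ be as in Proposition \ref{key} and its proof. By \cite[Theorem 1]{bgh}, if every proper quotient of $G$ is cyclic, then for any non-trivial $z_1,z_2\in G$ there is $g$ with $G=\gen{z_1,g}=\gen{z_2,g}$. In that case $\gf(G)$ would be connected. So $G/N$ is not cyclic.

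\begin{stepp}\label{slam}
The set $N\setminus\{1\}$ lies in one component $\Lambda$ of $\gf(G)$. Moreover, $K\setminus\iso(K)\subseteq\Lambda$ whenever $N\leq K<G$.
\end{stepp}
\begin{proof}
For $y\in\mathcal Y$, the subgroup $N\gen y$ is proper, so $N\setminus N_y$ lies in one component. Any two of these sets meet, since $N$ is not the union of two proper subgroups. By \eqref{inter} they cover $N\setminus\{1\}$.

If $N\leq K<G$ and $K\notin\ff$, then $N\not\leq\frf(K)$ by Lemma \ref{cyc}. So the connected graph $\gf(K)$ has a vertex in $N$.
\end{proof}

\begin{stepp}
Every non-trivial element $z$ of $G$ lies in $\Lambda$.
\end{stepp}
\begin{proof}
Suppose first that $N\notin\ff$, and put $K=N\gen z<G$. Then $N$ is non-abelian and $\frf(K)\cap N=1$. Hence $\frf(K)\leq C_G(N)=1$, and $z\in\Lambda$ by Step \ref{slam}.

Now suppose that $N\in\ff$, and apply Proposition \ref{key} to a power $x$ of $z$ of prime order. Every neighbour of $x$ is a neighbour of $z$. In case (a) we have $x\in\Lambda$ by Step \ref{slam}, so $z\in\Lambda$. In case (b), $z$ is adjacent to some $g\in Ny$, with $y\in\mathcal Y$. Put $K=N\gen y<G$. If $g\in\frf(K)$, then $K=N\frf(K)\in\ff$, which is false. So $g\in\Lambda$ by Step \ref{slam}, and again $z\in\Lambda$.
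\end{proof}

Thus $\gf(G)$ is connected. This contradiction proves Theorem \ref{conn}.

\end{document}
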